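\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\mt}{\mathcal{M}_t}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inn}{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
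\title[Volume preserving flow of nonconvex sets]{Volume preserving flow of nonconvex sets by powers of symmetric polynomials in the principal curvatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The volume preserving flow by a power of the $k$-th elementary symmetric polynomial in the principal curvatures is known to deform strictly convex hypersurfaces into spheres. We extend this flow to nonconvex sets as in the Ishii--Mikami model of a worn stone, where the curvature term acts only at the points which lie on the boundary of the convex hull. We construct global generalized solutions from any compact set with nonempty interior and negligible boundary, with no assumption on its shape, topology or number of components. For every $k$ and every positive power, these solutions become convex in finite time, later become smooth, and converge to a single round ball. The two waiting times depend on the initial set only through its volume and diameter.
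\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega_0\subset\R^{n+1}$, with $n\geq2$, be a compact set with nonempty interior. We look for a family of compact sets $\Omega_t$, starting from $\Omega_0$, whose boundaries $\mt=\partial\Omega_t$ move with outer normal velocity
\begin{equation}\label{fl}
V(x,t)=-\chi(x,t)\,\sigma(x,t)+h(t),
\end{equation}
where:
\begin{itemize}
\item $\sigma=E_k^\alpha$, with $\alpha>0$ and $k\in\{1,\dots,n\}$, and
$$E_k=\sum_{1\leq i_1<\dots<i_k\leq n}\lambda_{i_1}\cdots\lambda_{i_k}$$
is formed from the principal curvatures $\lambda_1,\dots,\lambda_n$ of $\mt$;
\item $\chi(x,t)=1$ if $x$ lies on the boundary of the convex hull of $\Omega_t$, and $\chi(x,t)=0$ otherwise;
\item $h(t)$ keeps $\Vol(\Omega_t)$ constant, so that for a smooth solution
\begin{equation}\label{vpr}
h(t)=\frac1{A(\mt)}\int_{\mt}\chi\,\sigma\,d\mu ,
\end{equation}
where $A$ denotes the area.
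\end{itemize}
The principal curvatures are nonnegative wherever $\chi=1$, so the speed is defined on every smooth closed hypersurface. On a convex one we have $\chi\equiv1$, and \eqref{fl} is the flow studied by Bertini and Sinestrari \cite{BeSi} and by Andrews and Wei \cite{AW}.

For nonconvex data the speed can be discontinuous and the topology can change. We therefore work with {\em generalized solutions}, defined as the limits of a time discretization (Definition \ref{gen}). They satisfy \eqref{fl} in the sense of barriers (Proposition \ref{law}). Our result is the following.

\begin{theorem}\label{main}
Let $\Omega_0\subset\R^{n+1}$ be a compact set with nonempty interior and with $\Vol(\partial\Omega_0)=0$. Then there are times $T_1\leq T_2$, depending only on $n$, $k$, $\alpha$, $\Vol(\Omega_0)$ and $\diam\Omega_0$, such that
\begin{itemize}
\item[(i)] the flow \eqref{fl} has a generalized solution defined for all $t\in[0,\infty)$, and every generalized solution has constant volume;
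\item[(ii)] every generalized solution is a convex body for $t\geq T_1$;
\item[(iii)] for $t\geq T_2$ its boundary is a smooth, strictly convex, classical solution of \eqref{fl}--\eqref{vpr}, which converges smoothly as $t\to\infty$ to a round sphere enclosing the volume $\Vol(\Omega_0)$.
\end{itemize}
\end{theorem}

For smooth strictly convex data the behaviour of these flows is well understood. Huisken \cite{Hu} proved convergence to a sphere when $k=\alpha=1$. The case $\alpha=1/k$ is contained in work of McCoy \cite{Mc}. Cabezas-Rivas and Sinestrari \cite{CaSi} treated $\alpha>1/k$ for pinched data, and Sinestrari \cite{Si} treated $k=1$ without pinching. In \cite{BeSi} the monotonicity of a mixed volume was used to obtain long time existence for all $k$ and $\alpha$, and convergence for the scalar curvature. Convergence for all $k$ and $\alpha$ is due to Andrews and Wei \cite{AW}.

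Without convexity, the available results mainly concern the volume preserving mean curvature flow. That flow can lose embeddedness \cite{MaSi}. Kim and Kwon \cite{KK} proved convergence to a ball for a class of strongly star-shaped sets. For general data, Mugnai, Seis and Spadaro \cite{MSS} constructed weak solutions by time discretization, and Julin and Niinikoski \cite{JN} showed that in $\R^2$ and $\R^3$ they approach unions of equal balls. For $k\geq2$ the polynomial $E_k$ is not elliptic on a general hypersurface, so one has first to decide how the flow should act on it. The rule in \eqref{fl} comes from Firey's description \cite{Fi} of the Gauss curvature flow as the wearing of a stone by collisions with a plane: a nonconvex stone can be hit only where it touches the boundary of its convex hull. The resulting equation, which is \eqref{fl} with $k=n$, $\alpha=1$ and $h=0$, was introduced by Ishii and Mikami \cite{IM1,IM2}. With the term $h$, the abraded material is deposited again uniformly on the surface. For $k=n$ and $\alpha=1$ this is formally the volume constrained gradient flow of the mean width. Here we use the same rule for every $k$ and $\alpha$.

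Part (ii) of Theorem \ref{main} is an analogue, in every dimension, of Grayson's theorem \cite{Gr} that embedded curves become convex under the curve shortening flow. We point out two limits of the result. It concerns the nonlocal law \eqref{fl}, which for $k=\alpha=1$ agrees with the volume preserving mean curvature flow only on convex sets. For a law which is local apart from $h$, the statement would be false, since two disjoint equal balls would be stationary. Also, we do not prove that generalized solutions are unique; the conclusions hold for each of them.

The main step is the proof of (ii). The monotone mixed volume of \cite{BeSi} is no longer available, and the wearing can break a set into pieces while the deposit is joining others. We use instead Alexandrov reflection, in the form introduced for flows by Chow and Gulliver \cite{CG}. It produces a decreasing family of convex sets, the {\em hearts} of the $\Omega_t$ in the terminology of Brasco, Magnanini and Salani \cite{BMS}. We show that $\Omega_t$ contains a ball of definite size centered in its heart. Since the hearts are nested, there is a long time interval on which they hardly change. On such an interval the set fills its heart, and then grows from there until it fills its convex hull.

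Once the solution is convex, the monotonicity formula of \cite{BeSi} and a theorem of Schneider on curvature measures, used as in \cite{AW}, bring it close to a ball. At that stage it may still have flat pieces, so the curvature bounds of \cite{AW,BeSi}, which depend on the initial curvature, do not apply. We prove a bound which does not depend on it, and then conclude by \cite{AW}.

\section{Preliminaries}
\subsection*{Notations}
We write $B_r(x)$ for the closed ball of radius $r$ and center $x$, and $B_r=B_r(0)$, $B=B_1$. For a compact set $Z$ we put
$$Z\ominus rB=\{x:\ B_r(x)\subset Z\}.$$
A {\em convex body} is a compact convex set with nonempty interior. We call it {\em smooth} if its boundary is smooth and has positive principal curvatures. Convergence of sets is meant in the Hausdorff metric. Since the area of convex bodies is monotone under inclusion, the coarea formula gives
\begin{equation}\label{layer}
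\Vol\big(K\setminus(K\ominus sB)\big)\leq s\,A(\partial B_R)\qquad\text{for every convex body }K\subset B_R .
\end{equation}

A smooth convex body is described by its support function $u$ on the unit sphere $(\Sn,\bar g)$, with covariant derivative $\nabla$. The boundary point with normal $z$ is $X=uz+\nabla u$. The tensor $r_{ij}=\nabla_i\nabla_ju+u\bar g_{ij}$ has as eigenvalues the principal radii $r_1\geq\dots\geq r_n$, with $r_i=1/\lambda_i$, and $\nabla_lr_{ij}$ is totally symmetric. We write $\sigma=S(r)$ and set
$$\beta=k\alpha,\qquad \gamma=\frac1{\beta+1},\qquad p=\frac{\min\{\alpha,1\}}k,\qquad s_0=\binom nk^{\alpha},$$
$$a^{ij}=-\frac{\partial S}{\partial r_{ij}},\qquad \cT=a^{ij}\bar g_{ij},\qquad \cL=\partial_t-a^{ij}\nabla_i\nabla_j .$$
In a basis which diagonalizes $r_{ij}$, the matrix $a^{ij}$ is diagonal with entries $a_i=\lambda_i^2\,\partial\sigma/\partial\lambda_i>0$.

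\begin{lem}\label{alg}
The following hold, with a constant $c_0=c_0(n,k,\alpha)>0$.
\begin{trivlist}
\item $(i)$ $\sum_ia_ir_i=\beta\sigma$, \ $\cT\geq c_0\sigma^{1+1/\beta}$ \ and \ $a_1r_1^2\geq c_0\sigma^{1-1/\beta}$.
\item $(ii)$ $S$ is convex, and $\displaystyle\sum_{i,j}\frac{\partial^2S}{\partial r_i\partial r_j}\xi_i\xi_j\geq(1+p)\frac{a_1}{r_1}\xi_1^2$ for all $\xi\in\R^n$.
\end{trivlist}
\end{lem}
\begin{proof}
The identity in (i) is Euler's relation. The first inequality follows from $\sum_i\lambda_i^2\,\partial E_k/\partial\lambda_i\geq\frac knE_1E_k$ and Maclaurin's inequalities, see \cite[Lemma 2.1]{BeSi}. For the second, note that $\partial E_k/\partial\lambda_1$ is the largest of the partial derivatives of $E_k$. Their sum is $(n-k+1)E_{k-1}$, which is at least a constant times $E_k^{1-1/k}$.

For (ii), let $\langle\cdot\rangle$ denote the average over the subsets $I\subset\{1,\dots,n\}$ with $k$ elements, with weights $E_k^{-1}\prod_{i\in I}\lambda_i$. Put $y_i=\xi_i/r_i$ and $Z_I=\sum_{i\in I}y_i$. Differentiating twice, we find that the quadratic form in (ii) equals
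$$\alpha\sigma\Big(\Big\langle\sum_{i\in I}y_i^2+Z_I^2\Big\rangle+(\alpha-1)\langle Z_I\rangle^2\Big)\geq\alpha\sigma\Big\langle\sum_{i\in I}y_i^2+\min\{\alpha,1\}Z_I^2\Big\rangle .$$
If $1\in I$, then $y_1^2\leq k\big(Z_I^2+\sum_{i\in I\setminus\{1\}}y_i^2\big)$, so the last bracket is at least $(1+p)y_1^2$. The total weight of these subsets is $a_1r_1/(\alpha\sigma)$, and the inequality follows. In particular $S$ is a convex symmetric function of the radii, hence a convex function of $r_{ij}$.
\end{proof}

\subsection*{The convex flow with a given forcing term}
Let $h\geq0$ be a piecewise constant function of time and let $\Lambda(t)=\int_0^th$. We consider smooth convex bodies which evolve by
\begin{equation}\label{forced}
\partial_tu=h(t)-S(r).
\end{equation}
At a jump of $h$, time derivatives and values of $h$ are taken from the left. The equation is parabolic and obeys the comparison principle. A ball evolves by $\rho'=h-s_0\rho^{-\beta}$. The standard computations, see \cite[Lemma 10]{AMZ} and \cite[\S3]{BeSi}, give
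\begin{align}
\cL u&=h-(\beta+1)\sigma+\cT u, & \cL\sigma&=\cT(\sigma-h),\label{ev1}\\
\cL X&=\big(h+(\beta-1)\sigma\big)z, & \cL z&=\cT z,\label{ev2}
\end{align}
\begin{equation}\label{ev3}
\cL r_{ij}=-\ddot S(\nabla_ir,\nabla_jr)-\cT r_{ij}+\big(h+(\beta-1)\sigma\big)\bar g_{ij}.
\end{equation}

\begin{lem}\label{rmax}
Let $\psi$ be a smooth function such that $\psi\geq r_1$ near $(z_0,t_0)$ for $t\leq t_0$, with equality at $(z_0,t_0)$. Then at that point
$$\cL\psi\leq h-\frac{1+p}{\psi}\,a^{ij}\nabla_i\psi\nabla_j\psi,\qquad\text{that is,}\qquad \cL\psi^{-p}\geq-p\,h\,\psi^{-p-1}.$$
\end{lem}
\begin{proof}
Diagonalize $r_{ij}$ at the point, and let $m$ be the multiplicity of $r_1$. We use the lemma of Brendle, Choi and Daskalopoulos on extreme eigenvalues \cite[Lemma 5]{BCD}. It gives $\nabla_ir_{jl}=\nabla_i\psi\,\delta_{jl}$ for $j,l\leq m$, and
$$\nabla_i\nabla_i\psi\geq\nabla_i\nabla_ir_{11}+2\sum_{l>m}\frac{(\nabla_ir_{1l})^2}{r_1-r_l}.$$
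By symmetry $\nabla_1r_{1l}=\nabla_l\psi$ for every $l$, and so $\nabla_l\psi=0$ for $2\leq l\leq m$. Moreover $\partial_t\psi\leq\partial_tr_{11}$ and $\cT r_1\geq\beta\sigma$. Hence \eqref{ev3} yields
$$\cL\psi\leq h-\ddot S(\nabla_1r,\nabla_1r)-2a_1\sum_{l>m}\frac{(\nabla_l\psi)^2}{r_1-r_l}.$$
In the usual formula for the second derivative of a function of the eigenvalues, all the off-diagonal terms are nonnegative because $S$ is convex. Keeping only those with indices $(1,l)$, $l>m$, and using Lemma \ref{alg}(ii), we obtain
$$\ddot S(\nabla_1r,\nabla_1r)\geq(1+p)\frac{a_1}{r_1}(\nabla_1\psi)^2+2\sum_{l>m}\frac{a_l-a_1}{r_1-r_l}(\nabla_l\psi)^2 .$$
Since $2/(r_1-r_l)\geq(1+p)/r_1$, the assertion follows.
\end{proof}

The next estimate is proved by the method of Tso \cite{Tso}. It is important that its constants do not depend on $h$.

\begin{prop}\label{tso}
For every $c>0$ there are $\theta\in(0,1]$ and $C_0$, depending only on $c,n,k,\alpha$, with the following property. If $u_0\geq4c$ is the support function of a smooth convex body, then the solution of \eqref{forced} with initial value $u_0$ exists on $[0,\theta]$ and satisfies
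$$2c\leq u\leq u_0+\Lambda(t),\qquad r_1\leq\max r_1(\cdot,0)+\Lambda(t),\qquad \sigma\leq C_0\,u\,t^{\gamma-1}.$$
\end{prop}
\begin{proof}
As long as the solution exists, comparison with a shrinking ball gives $u\geq2c$ for $t\leq\theta$, with a suitable $\theta$. The upper bound on $u$ is clear, and the one on $r_1$ follows from Lemma \ref{rmax}. At a spatial maximum of $W=\sigma/(u-c)$ we have, by \eqref{ev1}, $h\geq0$ and Lemma \ref{alg}(i),
$$\partial_tW\leq(\beta+1)W^2-\frac{c\,\cT}{u-c}W\leq(\beta+1)W^2-c_0c^{1+1/\beta}W^{2+1/\beta}.$$
This gives $W\leq C_0t^{\gamma-1}$, and also bounds $W$ in terms of its initial maximum. The upper bounds on $\sigma$ and $r_1$ confine the curvatures to a compact subset of the positive cone, because $\lambda_n\lambda_1^{k-1}\leq E_k$. Since $-S$ is concave, the Evans--Krylov and Schauder estimates \cite{Kr,Li} allow us to continue the solution up to time $\theta$.
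\end{proof}

\subsection*{Reflections}
If $H$ is an open half-space, we denote by $x^H$ the mirror image of $x$ in $\partial H$. We say that a compact set $Z$ {\em folds} along $H$ if $x^H\in Z$ for all $x\in Z\cap H$. We call $H$ {\em admissible} for $Z$ if $Z$ folds along every open half-space contained in $H$. We often use that $|x-y|\leq|x^H-y|$ when $x,y\in\overline H$.

\begin{lem}\label{fold}
If $Z$ and $Z'$ fold along $H$, then so do $Z\cap Z'$, $Z+rB$, $Z\ominus rB$ and $\conv Z$. If $H=\{x\cdot e>0\}$, a compact convex set with support function $u$ folds along $H$ if and only if
\begin{equation}\label{foldu}
u(z)\leq u(z^H)\qquad\text{whenever }z\cdot e\geq0 .
\end{equation}
\end{lem}
\begin{proof}
The case of the intersection is clear. Let $x\in H$ and $y\in Z$ with $|x-y|\leq r$. If $y\in H$, then $x^H$ is within distance $r$ of $y^H\in Z$. Otherwise it is within distance $r$ of $y$. Thus $Z+rB$ folds. Next let $x\in H$ with $B_r(x)\subset Z$, and let $y\in B_r(x^H)$. If $y\in\overline H$, then $y\in B_r(x)$. Otherwise $y^H\in B_r(x)\cap H$. In both cases $y\in Z$, so $Z\ominus rB$ folds.

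Now let $H=\{x\cdot e>0\}$ and $z\cdot e\geq0$, and let $u$ be the support function of $\conv Z$. For $x\in Z\cap H$ we have $x\cdot z=x^H\cdot z^H\leq u(z^H)$, and for $x\in Z\setminus H$ we have $x\cdot z\leq x\cdot z^H\leq u(z^H)$. This proves \eqref{foldu}. Conversely, suppose that a convex set $K$ satisfies \eqref{foldu} and that $x\in K\cap H$. Then $x^H\cdot z\leq x\cdot z\leq u(z)$ and $x^H\cdot z^H=x\cdot z\leq u(z^H)$, so $x^H\in K$.
\end{proof}

The {\em heart} $\cH(\Omega)$ of a compact set $\Omega$ of positive volume is the complement of the union of its admissible half-spaces. It is closed and convex. It contains the centroid of $\Omega$. It is contained in $\conv\Omega$, since half-spaces disjoint from $\Omega$ are admissible.

\begin{lem}\label{heart}
If $\Omega$ contains a ball of radius $r$, then it contains one with center in $\cH(\Omega)$.
\end{lem}
\begin{proof}
Fix $y\in\cH(\Omega)$ and let $x$ be a point of $\Omega\ominus rB$ nearest to $y$. Suppose that $x$ lies in an admissible half-space $H$, and choose a half-space $H'\subsetneq H$ containing $x$. Then $x^{H'}\in\Omega\ominus rB$ by Lemma \ref{fold}. Since $y\notin\overline{H'}$, this point is strictly nearer to $y$, a contradiction.
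\end{proof}

\subsection*{Evolution of nonsmooth convex bodies}
Convex hulls are in general not smooth, so we extend \eqref{forced} by continuity.

\begin{prop}\label{weak}
Let $c,D>0$, let $\theta$ be as in Proposition \ref{tso}, and put $\bar\delta=\min\{1,c/\beta\}$. Let $K$ be a convex body which contains a ball of radius $5c$ and has diameter at most $2D$. Let $0<\eps\leq\theta/2$, and let $h\in[0,\bar\delta/\eps]$ be a constant. If smooth convex bodies converge to $K$, then their evolutions by \eqref{forced} converge, uniformly on $[0,\eps]$, to a family $\cF^h_t(K)$ which does not depend on the approximation. Moreover:
\begin{trivlist}
\item $(i)$ $\cF^h_t(K)$ depends continuously on $h$, and obeys the comparison principle with smooth sub- and supersolutions of \eqref{forced};
\item $(ii)$ its support function lies between $u_K+ht-C_1\eps^\gamma$ and $u_K+ht$, where $u_K$ is the support function of $K$ and $C_1=C_1(c,D,n,k,\alpha)$;
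\item $(iii)$ if $K$ folds along $H$, then so does $\cF^h_t(K)$.
\end{trivlist}
\end{prop}
\begin{proof}
Take the origin at the center of the ball. Let $u,v$ be smooth solutions with constant forcing terms $h,\tilde h\in[0,\bar\delta/\eps]$ and with initial values in $[4c,2D+1]$. Integrating the speed bound of Proposition \ref{tso} gives
\begin{equation}\label{hold}
u(\cdot,t')\geq u(\cdot,t)+h(t'-t)-C_1(t'-t)^\gamma,\qquad 0\leq t\leq t'\leq2\eps .
\end{equation}
Suppose that $|u_0-v_0|\leq\eta$ and $|h-\tilde h|\eps\leq\eta$. Put $\mu=1-\eta/c$, with $\eta$ so small that $\mu^{-\beta-1}\leq2$ and $\mu^{-\beta}-1\leq2\beta\eta/c$. For $t\leq\eps$ define
$$w(z,t)=\mu\,u(z,\mu^{-\beta-1}t)+b(t),\qquad b(t)=3\eta+(\tilde h-\mu^{-\beta}h)t .$$
Then $b\geq0$ and $w(\cdot,0)\leq u_0-\eta\leq v_0$. If $r$ denotes the tensor of radii of $u$ at time $\mu^{-\beta-1}t$, then
$$\partial_tw=\tilde h-S(\mu r)\leq\tilde h-S(\mu r+b\bar g).$$
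Thus $w$ is a subsolution of the equation for $v$, and $w\leq v$. By \eqref{hold} we get $v\geq u-C\eta^\gamma$, and by symmetry $|u-v|\leq C\eta^\gamma$ on $[0,\eps]$. This proves the convergence and the continuity in $h$. The comparison principle follows by approximating $K$ from inside or from outside, and (ii) follows from \eqref{hold}.

For (iii), take the origin on $\partial H$. The functions $e^{s\Delta}u_K+s$ are support functions of smooth convex bodies, because the heat semigroup of $\Sn$ is an average of rotations. They converge to $u_K$ as $s\to0$. Property \eqref{foldu} is preserved both by the heat equation and by \eqref{forced}, as in \cite{CG}. Indeed, in both cases $u(z^H,t)-u(z,t)$ solves a linear parabolic equation on a hemisphere and vanishes on its boundary.
\end{proof}

\subsection*{Mixed volumes and curvature measures}
For a smooth convex body we put $\cW(K)=\int_{\partial K}E_{k-1}\,d\mu$, where $E_0=1$. This is a constant multiple of a mixed volume, and it extends to a continuous monotone functional on all convex bodies. By the Alexandrov--Fenchel inequalities, the ratio
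$$\cI(K)=\frac{\cW(K)^{n+1}}{\Vol(K)^{n+1-k}}$$
attains its minimum exactly on balls, see \cite[Chapter 7]{Sc}.

Similarly, the measures $\binom nk^{-1}E_k\,d\mu$ and $d\mu$ extend to the curvature measures $C_{n-k}(K,\cdot)$ and $C_n(K,\cdot)$, which depend weakly continuously on $K$ \cite[\S4.2]{Sc}. By a theorem of Schneider \cite[Theorem 8.5.7]{Sc}, a convex body for which $C_{n-k}(K,\cdot)$ is a constant multiple of $C_n(K,\cdot)$ is a ball.

Finally, we use the theorem of Andrews and Wei \cite[Theorem 1.1]{AW}: for every $k$ and $\alpha$, the classical solution of \eqref{fl}--\eqref{vpr} starting from a smooth convex body exists for all times and converges smoothly to a round sphere.

\section{Long time existence}
After a rescaling and a translation, we assume that $\Vol(\Omega_0)=\Vol(B)$ and $0\in\Omega_0$. We set
$$R_0=\diam\Omega_0,\qquad D=2R_0+1,\qquad c=\frac{\Vol(B)}{8A(\partial B_D)} .$$
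By \eqref{layer}, if a compact set $\Omega\subset B_D$ has the volume of $B$, then
\begin{equation}\label{deep}
\Omega\cap\big((\conv\Omega)\ominus5cB\big)\neq\emptyset .
\end{equation}
Unless otherwise stated, constants depend only on $n,k,\alpha$ and $R_0$.

\subsection*{The approximating scheme}
Fix a small time step $\eps>0$ and put $t_i=i\eps$. In one step, the convex hull moves by the convex flow, and inside it the set grows with speed $h$. More precisely, given $\Omega_i$, we set $K_i=\conv\Omega_i$ and
\begin{equation}\label{scheme}
\Omega_{i+1}=(\Omega_i+\delta_iB)\cap\cF^{\delta_i/\eps}_\eps(K_i),
\end{equation}
where $\delta_i\geq0$ is the smallest number such that $\Vol(\Omega_{i+1})=\Vol(B)$. Integer subscripts always refer to this sequence. We write $\Lambda_i=\delta_0+\dots+\delta_{i-1}$.

\begin{prop}\label{well}
If $\eps$ is small enough, the scheme is defined for all $i$, and there are constants $C_2,c_2>0$ such that
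$$\Omega_i\subset B_D,\qquad \delta_i\leq C_2\eps^\gamma,\qquad \Lambda_i\geq c_2t_i-D .$$
Every half-space admissible for $\Omega_i$ is admissible for $\Omega_{i+1}$.
\end{prop}
\begin{proof}
Suppose that $\Omega_i\subset B_D$ has the volume of $B$. By \eqref{deep}, Proposition \ref{weak} applies to $K_i$. For $\delta\in[0,\bar\delta]$, let $f(\delta)$ be the volume of the right-hand side of \eqref{scheme} with $\delta_i=\delta$. The function $f$ is continuous, by Proposition \ref{weak}(i) and because the positive level sets of a distance function are negligible. Clearly $f(0)\leq\Vol(B)$. By Proposition \ref{weak}(ii), the second set in \eqref{scheme} contains $(K_i+\delta B)\ominus C_1\eps^\gamma B$. So the Brunn--Minkowski inequality and \eqref{layer} give
$$f(\delta)\geq(1+\delta)^{n+1}\Vol(B)-C_1\eps^\gamma A(\partial B_{D+1}).$$
Hence $\delta_i$ exists and is at most $C_2\eps^\gamma$.

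Admissible half-spaces are inherited by Lemma \ref{fold} and Proposition \ref{weak}(iii). In particular, every half-space disjoint from $B_{R_0}$ is admissible for $\Omega_{i+1}$. Let $x\in\Omega_{i+1}$ and $|y|\leq|x|-2R_0$. The hyperplane bisecting $x$ and $y$ separates $x$ from the origin, and its distance from the origin is
$$\frac{|x|^2-|y|^2}{2|x-y|}\geq\frac{|x|-|y|}2\geq R_0 .$$
Therefore $y\in\Omega_{i+1}$. Comparing volumes, we find $|x|-2R_0\leq1$, that is, $\Omega_{i+1}\subset B_D$. This completes the induction.

Finally, the smooth approximations of one step lie in $B_{D+2}$. At a maximum point of their support function we have $r_1\leq u$, hence $\sigma\geq c_2:=s_0(D+2)^{-\beta}$. Thus $\max_{\Omega_{i+1}}|x|\leq\max_{\Omega_i}|x|+\delta_i-c_2\eps$, and summing gives the last inequality.
\end{proof}

The second set in \eqref{scheme} is convex, so it contains $K_{i+1}$. Therefore
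\begin{equation}\label{kin}
\Omega_{i+1}=(\Omega_i+\delta_iB)\cap K_{i+1}.
\end{equation}

\begin{lem}\label{free}
Let $i\leq j$ and $\ell=\Lambda_j-\Lambda_i$. Then
\begin{equation}\label{grow}
(\Omega_i+\ell B)\cap(K_j\ominus2\ell B)\subset\Omega_j\subset\Omega_i+\ell B .
\end{equation}
If $s>0$ satisfies $2C_2\eps^\gamma\leq s\leq\Lambda_j$, then every point of $\Omega_j\cap(K_j\ominus4sB)$ lies in a ball of radius $s/2$ contained in $\Omega_j$.
\end{lem}
\begin{proof}
The second inclusion is clear. It implies that $K_j\subset K_l+\ell B$ for $i\leq l\leq j$. So, if $B_{2\ell}(x)\subset K_j$, comparing support functions shows that $B_\ell(x)\subset K_l$ for all these $l$. If also $|x-y|\leq\ell$ with $y\in\Omega_i$, we can go from $y$ to $x$ along a segment, in steps of length at most $\delta_i,\dots,\delta_{j-1}$. By \eqref{kin} we obtain $x\in\Omega_j$.

For the last assertion choose $i$ such that $s/2\leq\ell\leq s$. Given $x\in\Omega_j\cap(K_j\ominus4sB)$, take $y\in\Omega_i$ with $|x-y|\leq\ell$. Then $x\in B_\ell(y)\subset\Omega_j$ by \eqref{grow}.
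\end{proof}

The scheme respects convex barriers. Let $L_t$ be a smooth subsolution of \eqref{forced} on $[t_i,t_{i+1}]$, with $h=\delta_i/\eps$. Then $L_{t_{i+1}}\subset L_{t_i}+\delta_iB$, and so Proposition \ref{weak}(i) gives
\begin{equation}\label{bar}
L_{t_i}\subset\Omega_i\quad\Longrightarrow\quad L_{t_{i+1}}\subset\Omega_{i+1}.
\end{equation}
For supersolutions the same implication holds with both inclusions reversed.

\begin{lem}\label{equi}
For every $\zeta>0$ there is $\tau>0$, depending also on $\Omega_0$, such that for all small $\eps$ we have $\Lambda_j-\Lambda_i\leq\zeta$ whenever $0\leq t_j-t_i\leq\tau$.
\end{lem}
\begin{proof}
Fix a small $s>0$, let $2C_2\eps^\gamma\leq s$, and put $Z=\Omega_i\ominus\frac s2B$. We claim that $Z+\frac s2B$ contains every $x\in\Omega_i\cap(K_i\ominus4sB)$ with $\dist(x,\partial\Omega_0)>s$. If $\Lambda_i\geq s$, this is Lemma \ref{free}. If $\Lambda_i<s$, then $x\in\Omega_0+sB$, hence $B_s(x)\subset\Omega_0$, and \eqref{grow} gives $B_s(x)\subset\Omega_i$. By the claim, \eqref{layer} and $\Vol(\partial\Omega_0)=0$, we have
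$$\Vol\big(Z+\tfrac s2B\big)\geq(1-\omega(s))^{n+1}\Vol(B),$$
where $\omega(s)\to0$ as $s\to0$, independently of $i$ and $\eps$.

We apply \eqref{bar} to the balls of radius $s/2$ centered in $Z$. If $t_j-t_i$ is small in terms of $s$, their radii stay above $s/4$, and we obtain
$$Z+\big(\tfrac s2+\ell\big)B\subset\Omega_j,\qquad \ell=\Lambda_j-\Lambda_i-s_0(s/4)^{-\beta}(t_j-t_i).$$
The Brunn--Minkowski inequality then gives $\ell\leq\omega(s)$. It suffices to choose first $s$ and then $\tau$.
\end{proof}

\subsection*{Passage to the limit}
We put $\Omega^\eps_t=\Omega_i$ for $t_i\leq t<t_{i+1}$. We denote by $\Lambda^\eps$ the piecewise linear function with $\Lambda^\eps(t_i)=\Lambda_i$.

\begin{defi}\label{gen}
A family of compact sets $\Omega_t$, $t\geq0$, is a {\em generalized solution} of \eqref{fl} if, along some sequence $\eps\to0$, we have $\Omega^\eps_t\to\Omega_t$ for every $t$ and the functions $\Lambda^\eps$ converge locally uniformly.
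\end{defi}

The limit $\Lambda$ of the $\Lambda^\eps$ is continuous and nondecreasing, and plays the role of $\int_0^th$. We denote by $\Omega_t^-$ the open set of those points which have a neighbourhood contained in $\Omega_t^\eps$ for all small $\eps$ in the sequence. In the next statement, (ii) says that the boundary moves with speed $h$ in the interior of the convex hull, and (iii) is the weak form of $V=h-\sigma$ on the boundary of the hull.

\begin{prop}\label{law}
A generalized solution exists, and each one has the following properties.
\begin{trivlist}
\item $(i)$ $\Vol(\Omega_t)=\Vol(\Omega^-_t)=\Vol(\Omega_0)$ for all $t$, and $\Vol(\Omega_t\triangle\Omega_0)\to0$ as $t\to0$.
\item $(ii)$ If $t'\leq t$ and $\ell=\Lambda(t)-\Lambda(t')$, then $\Omega_t\subset\Omega_{t'}+\ell B$. Conversely, $\Omega_t^-$ contains every $x$ such that $\dist(x,\Omega_{t'})<\ell$ and $B_{2\ell}(x)\subset\inn\conv\Omega_t$.
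\item $(iii)$ Let $v$ be a smooth function on $\Sn\times[t',t'']$ such that $v(\cdot,t)+\Lambda(t)$ is the support function of a smooth convex body $L_t$, with speed $\sigma_L$. If $\partial_tv>-\sigma_L$ and $\Omega_{t'}\subset\inn L_{t'}$, then $\Omega_{t''}\subset L_{t''}$. If $\partial_tv<-\sigma_L$ and $L_{t'}\subset\Omega^-_{t'}$, then $L_{t''}\subset\Omega_{t''}$.
\end{trivlist}
\end{prop}
\begin{proof}
By Lemma \ref{equi}, the $\Lambda^\eps$ converge locally uniformly along a sequence. By \eqref{grow}, the quantity $\dist(x,\Omega_i)+\Lambda_i$ is nondecreasing in $i$, and it is $1$-Lipschitz in $x$. Helly's theorem, applied for a countable dense set of points $x$, gives a subsequence along which $\dist(x,\Omega^\eps_t)$ converges for all $x$ and $t$. Since the sets lie in $B_D$, they converge for every $t$. This proves existence.

Property (ii) is the limit of \eqref{grow}. For (i), note that $\Vol(\Omega^-_t)\leq\Vol(\Omega_0)\leq\Vol(\Omega_t)$ by semicontinuity. If $\Lambda(t)>0$, we can apply (ii) with an arbitrarily small $\ell>0$. The set where $\dist(\cdot,\Omega_{t'})=\ell$ is negligible, so \eqref{layer} gives $\Vol(\Omega_t\setminus\Omega_t^-)\leq C\ell$. If $\Lambda(t)=0$, then $\Omega_t\subset\Omega_0$, and \eqref{grow} shows that $\inn\Omega_0\cap\inn\conv\Omega_t\subset\Omega^-_t$. In both cases $\Omega_t\setminus\Omega^-_t$ is negligible, and the three volumes agree. The last claim in (i) follows from $\Omega_t\subset\Omega_0+\Lambda(t)B$.

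For (iii), extend $v$ smoothly to a slightly larger time interval. For small $\eps$, the function $v+\Lambda^\eps$ is a supersolution, respectively a subsolution, of \eqref{forced} with $h=(\Lambda^\eps)'$. The initial inclusion holds at the last grid time not exceeding $t'$. We iterate \eqref{bar}, or its analogue for supersolutions, and let $\eps\to0$.
\end{proof}

This proves part (i) of Theorem \ref{main}.

\section{Convexity in finite time}
We show that the discrete sets $\Omega_i$ become exactly convex, after a time which does not depend on $\eps$. We assume that $C_2\eps^\gamma\leq c/2$, and we set
$$r=\frac c4,\qquad r'=\frac r{n+2},\qquad L=2D+1+\frac{4D^2}{r'} .$$
By Proposition \ref{well}, the hearts $\cH_i=\cH(\Omega_i)$ satisfy
$$\cH_{i+1}\subset\cH_i\subset K_i .$$
Thus a point of a later heart lies in all earlier convex hulls, and by \eqref{kin} it cannot be worn away before that time.

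\begin{lem}\label{seed}
If $\Lambda_j\geq c$, then $\Omega_j$ contains a ball of radius $2r$ centered in $\cH_j$.
\end{lem}
\begin{proof}
By \eqref{deep} and Lemma \ref{free} with $s=c$, the set $\Omega_j$ contains a ball of radius $c/2=2r$. We then apply Lemma \ref{heart}.
\end{proof}

\begin{prop}\label{fill}
Let $i<q$ be such that $\Lambda_i\geq c$, $\Lambda_q-\Lambda_i\geq L$ and $\cH_i\subset\cH_q+rB$. Then $\Omega_q$ is convex.
\end{prop}
\begin{proof}
Throughout the proof we have $i\leq j\leq q$, so that $\cH_q\subset K_j$ and $\cH_j\subset\cH_q+rB$. By Lemma \ref{seed} there are points $y_j\in\cH_q$ with $B_r(y_j)\subset\Omega_j$.

We first find a ball contained in all the hulls $K_j$. Let $o$ be the centroid of $\cH_q$ within its affine hull. By a classical result of Minkowski and Radon, the centroid of a $d$-dimensional convex set divides every chord through it in a ratio of at most $d$ to $1$. Hence the point $y_j'=o+\frac1{n+1}(o-y_j)$ belongs to $\cH_q\subset K_j$. Since $o=\frac1{n+2}y_j+\frac{n+1}{n+2}y_j'$ and $B_r(y_j)\subset K_j$, convexity gives
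\begin{equation}\label{ball}
B_{r'}(o)\subset K_j .
\end{equation}

Next we show that the sets reach the point $o$. Since $\cH_q$ is convex and contained in every $K_j$, induction with \eqref{kin} shows that
$$\cH_q\cap B_{\Lambda_j-\Lambda_i}(y_i)\subset\Omega_j .$$
Let $m$ be the first index with $\Lambda_m-\Lambda_i\geq2D$. Then $o\in\Omega_m$, and $\Lambda_q-\Lambda_m\geq4D^2/r'$.

Finally we show that the sets fill their convex hulls, starting from $o$. Put $\kappa=r'/(2D)\leq1$ and $\ell_j=\kappa(\Lambda_j-\Lambda_m)$. We claim that
\begin{equation}\label{claim}
K_j\cap B_{\ell_j}(o)\subset\Omega_j\qquad\text{for }m\leq j\leq q .
\end{equation}
This is true for $j=m$. Assume it for some $j<q$, and let $x\in K_{j+1}\cap B_{\ell_{j+1}}(o)$. Let $\bar x$ be the point of $K_j$ nearest to $x$. Since $K_{j+1}\subset K_j+\delta_jB$, we have $d:=|x-\bar x|\leq\delta_j$. If $d>0$, then $x-\bar x$ is an outer normal to $K_j$ at $\bar x$, so \eqref{ball} gives $(\bar x-o)\cdot(x-\bar x)\geq r'd$. In any case
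$$|x-o|^2-|\bar x-o|^2\geq2r'd .$$
As $|x-o|+|\bar x-o|\leq4D$, it follows that $|\bar x-o|\leq|x-o|-\kappa d$. We now move from $\bar x$ towards $o$ by the distance $\delta_j-d$, stopping at $o$ if we reach it. We obtain a point $x'\in K_j$ with
$$|x-x'|\leq\delta_j,\qquad |x'-o|\leq\max\{|x-o|-\kappa\delta_j,\,0\}\leq\ell_j .$$
Thus $x'\in\Omega_j$ by the inductive assumption, and $x\in\Omega_{j+1}$ by \eqref{kin}. This proves \eqref{claim}. Since $\ell_q\geq2D$, we conclude that $\Omega_q=K_q$.
\end{proof}

\begin{theorem}\label{convex}
There is a constant $T_1$ such that $\Omega^\eps_t$ is convex for all $t\geq T_1$ and all small $\eps$.
\end{theorem}
\begin{proof}
Let $i_0$ be the first index with $\Lambda_{i_0}\geq c$, and let $i_{l+1}$ be the first index with $\Lambda_{i_{l+1}}\geq\Lambda_{i_l}+L$. These indices exist by Proposition \ref{well}. Suppose that for $l=0,\dots,J-1$ there is a point of $\cH_{i_l}$ at distance greater than $r$ from $\cH_{i_{l+1}}$. The hearts are nested, so these $J$ points of $B_D$ have mutual distances greater than $r$. Hence $J\leq J_0:=(1+2D/r)^{n+1}$.

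It follows that Proposition \ref{fill} applies to the pair $i_l,i_{l+1}$ for some $l\leq J_0$. Thus $\Omega_q$ is convex for some $q$ with $\Lambda_q\leq\Lambda_*:=(J_0+2)(L+1)$. By Proposition \ref{well} we have $t_q\leq T_1:=(\Lambda_*+D)/c_2$. Finally, if $\Omega_i$ is convex, then Proposition \ref{weak}(ii) shows that $\Omega_{i+1}=\cF^{\delta_i/\eps}_\eps(\Omega_i)$, which is convex.
\end{proof}

Letting $\eps\to0$ we obtain part (ii) of Theorem \ref{main}.

\begin{remark}
The proof gives the explicit bound $T_1\leq C(n,k,\alpha)\,D^{\,\beta+n^2+3n+3}$. It uses the speed only through Propositions \ref{weak} and \ref{well}.
\end{remark}

\section{Smooth convergence}
Let $t_q\leq T_1$ be a grid time at which $\Omega_q$ is convex. For $i\geq q$ and $t\in[t_i,t_{i+1}]$ we set
$$K(t)=\cF^{\delta_i/\eps}_{t-t_i}(K_i),$$
and we let $h=(\Lambda^\eps)'$. Then $K(t_i)=K_i=\Omega_i$, and $K(t)$ is within distance $C\eps^\gamma$ of $K_i$.

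Take smooth convex bodies converging to $K_q$, and let $K^j(t)$ be their evolutions by \eqref{forced} with this function $h$. Applying Proposition \ref{weak} step by step, we see that $K^j(t)\to K(t)$ uniformly on bounded time intervals. The estimates below are stated for $K^j(t)$ on an arbitrary bounded interval, for all large $j$. Their constants do not depend on $\eps$, on $j$ or on the interval. For small $\eps$, all these bodies belong to the compact class $\mathcal K$ of convex bodies in $B_{D+1}$ which contain a ball of radius $4c$.

\subsection*{Boundedness of the velocity}
\begin{lem}\label{speed}
There is a constant $M$ such that $\sigma\leq M$ on $\partial K^j(t)$ and $h(t)\leq M$, for $t\geq T_1+2$.
\end{lem}
\begin{proof}
If $t\geq t_q+\theta$, we apply Proposition \ref{tso} from time $t-\theta$, with the origin at the center of a ball of radius $4c$ in $K^j(t-\theta)$. We obtain $\sigma\leq M:=C_0(2D+2)\theta^{\gamma-1}$. If $h>M$ on a step with $t_i\geq t_q+\theta$, then $K_{i+1}\supset K_i+(h-M)\eps B$. This is impossible, because $K_i$ and $K_{i+1}$ have the same volume.
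\end{proof}

\subsection*{A monotone quantity}
Along \eqref{forced} we have $\frac d{dt}\cW=k\int E_k(h-\sigma)\,d\mu$ and $\frac d{dt}\Vol=\int(h-\sigma)\,d\mu$, see \cite[\S3]{BeSi}. Therefore
\begin{equation}\label{mono}
\frac d{dt}\cW=k\,h^{1/\alpha}\frac d{dt}\Vol-k\,\cD,\qquad \cD=\int_{\partial K}(E_k-h^{1/\alpha})(\sigma-h)\,d\mu\geq0 .
\end{equation}
On each step $h$ is constant, and the volume of $K(t)$ returns to its initial value. Integrating \eqref{mono} and letting $j\to\infty$, we obtain
\begin{equation}\label{diss}
\lim_{j\to\infty}k\int_{t_i}^{t_l}\cD(K^j(t))\,dt=\cW(K_i)-\cW(K_l),\qquad q\leq i\leq l .
\end{equation}
In particular $\cI(K_i)$ is nonincreasing.

\begin{prop}\label{near}
For every $\eta>0$ there are $T(\eta)\geq T_1+2$ and $\eps(\eta)>0$ such that, if $\eps\leq\eps(\eta)$ and $t\geq T(\eta)$, then $K(t)$ has distance less than $\eta$ from a ball of radius one.
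\end{prop}
\begin{proof}
By compactness there is $\zeta>0$ with the following property: a body of $\mathcal K$ with the volume of $B$ and with $\cI\leq\cI(B)+2\zeta$ is within distance $\eta/2$ of a unit ball.

We claim that there is $d>0$ such that $\cI(K)\leq\cI(B)+\zeta$ for every smooth $K\in\mathcal K$ which satisfies $\sigma\leq M$ and $\cD\leq d$ for some $h\in[0,M]$. Otherwise we find a sequence of such bodies with $\cD\to0$ and $\cI>\cI(B)+\zeta$. We may assume that the bodies and the numbers $h$ converge. Since $E_k$ and $h$ are bounded, $\cD\to0$ implies $\int|E_k-h^{1/\alpha}|\,d\mu\to0$. So the curvature measures $C_{n-k}$ and $C_n$ of the limit body are proportional. By Schneider's theorem the limit is a ball, which contradicts the continuity of $\cI$.

The right-hand side of \eqref{diss} is at most $\cW(B_D)$. Put $T(\eta)=T_1+5+\cW(B_D)/d$. Then for every large $j$ there is a time $t^*\in[T_1+2,T(\eta)]$ with $\cD(K^j(t^*))\leq d$. Let $t_i\leq t^*<t_{i+1}$. Since $\cI$ is uniformly continuous on $\mathcal K$, we have $\cI(K_i)\leq\cI(B)+2\zeta$, provided that $\eps$ is small and $j$ is large. By monotonicity the same bound holds at all later grid times, and the assertion follows.
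\end{proof}

\subsection*{Curvature bounds}
We now show that a solution which stays close to a ball is uniformly convex, whatever its curvature was before.

\begin{prop}\label{curv}
There are $\vartheta,\eta>0$ and $C_3$, depending only on $n,k,\alpha$ and $M$, with the following property. Consider a smooth solution of \eqref{forced} on $[0,2\vartheta]$ with $\sigma\leq M$ and $h\leq M$, which at each time is within distance $\eta$ of some unit ball. Then $C_3^{-1}\leq r_i\leq C_3$ at time $2\vartheta$, for $i=1,\dots,n$.
\end{prop}
\begin{proof}
Take the origin so that $|u(\cdot,0)-1|\leq\eta\leq1/4$. Let $\rho_\pm$ solve $\rho'=h-s_0\rho^{-\beta}$ with $\rho_\pm(0)=1\pm\eta$. We fix $\vartheta\leq1$ so small that $4(\beta+1)M\vartheta\leq1$ and that $\rho_\pm$ stay in $[1/2,2]$ up to time $2\vartheta$. Then $\rho_-\leq u\leq\rho_+$ and $\rho_+-\rho_-\leq C\eta$. By assumption $\rho_-\leq1+\eta$ and $\rho_+\geq1-\eta$. Hence, for a suitable multiple $\eta'\geq\eta$ of $\eta$,
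\begin{equation}\label{close}
|u-1|\leq\eta',\qquad \Lambda(t)=\rho_-(t)-\rho_-(0)+s_0\int_0^t\rho_-^{-\beta}\geq2^{-\beta}s_0t-2\eta' .
\end{equation}

We first bound the speed from below, with a function of the kind used by Smoczyk \cite{Sm} and in \cite{AW}. Let
$$P=(\beta+1)t\sigma+u-(1-\eta)-\Lambda(t).$$
Then $P\geq0$ at $t=0$, and by \eqref{ev1}
$$\cL P-\cT P=\cT\big(1-\eta+\Lambda-(\beta+1)th\big)\geq0 .$$
So $P\geq0$ for all times, and \eqref{close} gives $(\beta+1)t\sigma\geq2^{-\beta}s_0t-4\eta'$. If $\eta$ is small, we conclude that
\begin{equation}\label{low}
\sigma\geq\frac{2^{-\beta-1}s_0}{\beta+1}\qquad\text{on }[\vartheta,2\vartheta].
\end{equation}

Next we bound $r_1$. Put $Q=\sum_ia_i(r_i-1)^2$. Lemma \ref{alg}(i) gives $\cT\leq Q+2\beta M$. At points where $r_1\geq2$, it also gives $Q\geq a_1r_1^2/4\geq4b$, for a constant $b\in(0,1]$ determined by \eqref{low} and $M$. On $[\vartheta,2\vartheta]$ we consider
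$$\varphi=\tfrac12|X-z|^2+b(t-\vartheta)-3\eta' .$$
By \eqref{close} we have $|X-z|^2=|X|^2-2u+1\leq5\eta'$. So $\varphi<0$ at $t=\vartheta$, and $\varphi\leq1$ everywhere. By \eqref{ev2}, if $\eta$ is small, then at points where $r_1\geq2$
\begin{equation}\label{sub}
\cL\varphi=b+\big(h+(\beta-1)\sigma-\cT\big)(u-1)-Q\leq b+(C+Q)\eta'-Q\leq-b .
\end{equation}

Let $N=2+M/b$. We claim that $r_1^{-p}>N^{-p}\varphi$ on $[\vartheta,2\vartheta]$. Otherwise there is a first time at which equality holds at some point. There $\varphi>0$ and $r_1\geq N$, and the function $\psi=N\varphi^{-1/p}$ touches $r_1$ from above. Lemma \ref{rmax} then gives
$$\cL\varphi\geq-\frac{p\,h\,\varphi}{r_1}\geq-\frac MN>-b,$$
which contradicts \eqref{sub}. This proves the claim.

If $6\eta'\leq b\vartheta$, then $\varphi\geq b\vartheta/2$ at time $2\vartheta$, and so $r_1\leq N(2/(b\vartheta))^{1/p}$ at that time. The lower bound on the radii follows from $\lambda_n\lambda_1^{k-1}\leq E_k\leq M^{1/\alpha}$.
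\end{proof}

We can now conclude the proof of Theorem \ref{main}. Fix $\eta$ and $\vartheta$ as in Proposition \ref{curv}. By Proposition \ref{near}, the principal radii of $K^j(t)$ lie in $[C_3^{-1},C_3]$ for $t\geq T(\eta)+2$. If $u$ is the support function of $K^j(t)$, then $\tilde u=u-\Lambda^\eps$ solves
$$\partial_t\tilde u=-S\big(\nabla^2\tilde u+(\tilde u+\Lambda^\eps(t))\bar g\big).$$
On this range of radii the equation is uniformly parabolic and concave in $\nabla^2\tilde u$. By Lemma \ref{speed} it is uniformly Lipschitz in $t$. The Evans--Krylov and Schauder estimates \cite{Kr,Li} therefore bound all the space derivatives of $u$ for $t\geq T(\eta)+3$, independently of $j$ and $\eps$.

We let $j\to\infty$, and then $\eps\to0$ along the sequence which defines a given generalized solution. For $t\geq T(\eta)+3$, we find that $\Omega_t$ is a smooth convex body, that $\Lambda$ is Lipschitz, and that the support function of $\Omega_t$ satisfies
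$$u(\cdot,t)-u(\cdot,t')=\Lambda(t)-\Lambda(t')-\int_{t'}^t\sigma(\cdot,s)\,ds .$$
Since the volume is constant, $\Lambda'(t)$ equals the mean value of $\sigma$ on $\mt$ for almost every $t$. This mean value is continuous in time, so $\Lambda$ is of class $C^1$ and $h=\Lambda'$ is given by \eqref{vpr}. Differentiating the equation repeatedly shows that $u$ is smooth in space and time. Thus, for $t\geq T_2:=T(\eta)+4$, the hypersurfaces $\mt$ are a smooth strictly convex solution of \eqref{fl}--\eqref{vpr}. By the theorem of Andrews and Wei they converge smoothly to a round sphere, and this sphere encloses the volume $\Vol(\Omega_0)$. This proves part (iii). \qed

\begin{thebibliography}{99}

\bibitem{AMZ} B. Andrews, J. McCoy, Y. Zheng, {\em Contracting convex hypersurfaces by curvature}, Calc. Var. Partial Differ. Equ. \textbf{47} (2013), 611--665.

\bibitem{AW} B. Andrews, Y. Wei, {\em Volume preserving flow by powers of the $k$-th mean curvature}, J. Differ. Geom. \textbf{117} (2021), 193--222.

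\bibitem{BeSi} M.C. Bertini, C. Sinestrari, {\em Volume preserving flow by powers of symmetric polynomials in the principal curvatures}, arXiv:1708.04573 (2017).

\bibitem{BMS} L. Brasco, R. Magnanini, P. Salani, {\em The location of the hot spot in a grounded convex conductor}, Indiana Univ. Math. J. \textbf{60} (2011), 633--659.

\bibitem{BCD} S. Brendle, K. Choi, P. Daskalopoulos, {\em Asymptotic behavior of flows by powers of the Gaussian curvature}, Acta Math. \textbf{219} (2017), 1--16.

\bibitem{CaSi} E. Cabezas-Rivas, C. Sinestrari, {\em Volume-preserving flow by powers of the $m$-th mean curvature}, Calc. Var. Partial Differ. Equ. \textbf{38} (2010), 441--469.

\bibitem{CG} B. Chow, R. Gulliver, {\em Aleksandrov reflection and nonlinear evolution equations, I: The $n$-sphere and $n$-ball}, Calc. Var. Partial Differ. Equ. \textbf{4} (1996), 249--264.

\bibitem{Fi} W.J. Firey, {\em Shapes of worn stones}, Mathematika \textbf{21} (1974), 1--11.

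\bibitem{Gr} M.A. Grayson, {\em The heat equation shrinks embedded plane curves to round points}, J. Differ. Geom. \textbf{26} (1987), 285--314.

\bibitem{Hu} G. Huisken, {\em The volume preserving mean curvature flow}, J. Reine Angew. Math. \textbf{382} (1987), 35--48.

\bibitem{IM1} H. Ishii, T. Mikami, {\em A mathematical model of the wearing process of a nonconvex stone}, SIAM J. Math. Anal. \textbf{33} (2001), 860--876.

\bibitem{IM2} H. Ishii, T. Mikami, {\em A level set approach to the wearing process of a nonconvex stone}, Calc. Var. Partial Differ. Equ. \textbf{19} (2004), 53--93.

\bibitem{JN} V. Julin, J. Niinikoski, {\em Quantitative Alexandrov theorem and asymptotic behavior of the volume preserving mean curvature flow}, Anal. PDE \textbf{16} (2023), 679--710.

\bibitem{KK} I. Kim, D. Kwon, {\em Volume preserving mean curvature flow for star-shaped sets}, arXiv:1808.04922 (2018).

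\bibitem{Kr} N.V. Krylov, Nonlinear elliptic and parabolic equations of the second order, Reidel, Dordrecht (1987).

\bibitem{Li} G.M. Lieberman, Second order parabolic differential equations, World Scientific (1996).

\bibitem{MaSi} U.F. Mayer, G. Simonett, {\em Self-intersections for the surface diffusion and the volume-preserving mean curvature flow}, Differential Integral Equations \textbf{13} (2000), 1189--1199.

\bibitem{Mc} J.A. McCoy, {\em Mixed volume preserving curvature flows}, Calc. Var. Partial Differ. Equ. \textbf{24} (2005), 131--154.

\bibitem{MSS} L. Mugnai, C. Seis, E. Spadaro, {\em Global solutions to the volume-preserving mean-curvature flow}, Calc. Var. Partial Differ. Equ. \textbf{55} (2016), Art. 18.

\bibitem{Sc} R. Schneider, Convex bodies: the Brunn--Minkowski theory, second expanded edition, Cambridge University Press (2014).

\bibitem{Si} C. Sinestrari, {\em Convex hypersurfaces evolving by volume preserving curvature flows}, Calc. Var. Partial Differ. Equ. \textbf{54} (2015), 1985--1993.

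\bibitem{Sm} K. Smoczyk, {\em Starshaped hypersurfaces and the mean curvature flow}, Manuscripta Math. \textbf{95} (1998), 225--236.

\bibitem{Tso} K. Tso, {\em Deforming a hypersurface by its Gauss--Kronecker curvature}, Comm. Pure Appl. Math. \textbf{38} (1985), 867--882.

\end{thebibliography}
\end{document}
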